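\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\Prob}{\mathbb P}
\newcommand{\En}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\sco}{\mathfrak s}
\newcommand{\frc}{\mathfrak f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\capD}{\operatorname{cap}_{\Lambda}(D)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
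\title{Transverse fluctuations of a vector Gaussian free field\\ conditioned to avoid a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $m$-component discrete Gaussian free field on a planar box of side $n$ is
conditioned to avoid a fixed ball on a macroscopic domain. To leading order
it is known to follow the equilibrium potential of the domain, at height
$2\log n$ and in a uniformly random direction. We determine the law of the
components orthogonal to that direction. Without rescaling, and jointly at
all sites, they are within total variation distance $(\log n)^{-c}$ of an
explicit Gaussian field: a free field with a negative mass given by the
equilibrium measure. As consequences, the $L^2$ distance to the limiting
profiles is asymptotic to $\sqrt{m/\log n}$, and we find the sharp
asymptotics of the spin correlation for every pair of sites in the domain.
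The proof uses correlation inequalities for one coordinate, two identities
coming from rotation invariance, and Stein's method.
\end{abstract}

\section{Introduction and results}

A vector-valued free field that has to avoid a ball moves far from the
origin, and in doing so it selects a direction. In two dimensions,
Korzhenkova and Sep\'ulveda~\cite{KS} showed that its norm is close to
$2\log n$ at most sites and that directions agree over mesoscopic distances.
Pei~\cite{Pei} proved that a single direction is chosen globally and found
the macroscopic profile. These results are laws of large numbers, with errors
$o(\log n)$ and an exceptional set of sites. The last section of~\cite{Pei}
asks for a rate, for the removal of the exceptional set, and for a
nontrivial limit of the fluctuations. We answer the first two questions with
sharp constants. We answer the third for the components orthogonal to the
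selected direction, by approximating their entire law in total variation.

We keep the setting of~\cite{Pei}. The set $D$ is nonempty, open and smooth,
with closure in $\Lambda=(-1/2,1/2)^2$. Put $\Lambda_n=[-n/2,n/2]^2\cap\Z^2$
and $D_n=nD\cap\Z^2$, and fix $m\ge2$ and $R>0$. Functions on $\Lambda_n$ are
extended by zero, and
\[
 \Delta u(x)=\sum_{y\sim x}(u(y)-u(x)),\qquad
 \ip uv=\sum_xu(x)\cdot v(x),\qquad \En(u,v)=\ip u{-\Delta v}.
\]
We abbreviate $\En(u,u)$ to $\En(u)$. A free field has density proportional to
$e^{-\En/4\pi}$. Let $\varphi_n$ be a free field with values in $\R^m$, and let
$Q_n$ be its law given
\[
 \Omega_n=\{|\varphi_n(x)|\ge R\text{ for all }x\in D_n\}.
\]
Let $h_D\in H_0^1(\Lambda)$ be the equilibrium potential of $D$, let
$\mu_D=-\Delta h_D$ (with the continuum Laplacian), and let
$\capD=\frac12\int|\nabla h_D|^2$. Write $X_n$ for $\varphi_n/\log n$, regarded
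as a step function on $\Lambda$. Theorem~1.1 of~\cite{Pei} states that
$\log\Prob(\Omega_n)\sim-\frac2\pi\capD(\log n)^2$ and that, under $Q_n$,
$X_n$ converges in law in $L^2$ to a uniform element of
$\M=\{2eh_D:e\in S^{m-1}\}$.

To describe the fluctuations, let $D_n^+$ consist of the sites of $D_n$ and
their neighbors. Let $h=h_n$ equal one on $D_n^+$ and be harmonic on
$\Lambda_n\setminus D_n^+$. Its equilibrium measure
$\mu=(-\Delta h)|_{\Lambda_n}\ge0$ is carried by $D_n^+\setminus D_n$ and has
mass $\kappa=\En(h)$. Set
\[
 S(u)=\frac1\kappa\sum_x\mu(x)u(x),\qquad
 H=\{u\in\R^{\Lambda_n}:S(u)=0\},\qquad
 \En_\mu(u)=\En(u)-\ip\mu{|u|^2}.
\]
The form $\En_\mu$ vanishes on $h$ and is positive definite on $H$
(Lemma~\ref{lem:gap}). Let $\Psi_n$ be the Gaussian field on $H^{m-1}$ with
density proportional to
\begin{equation}\label{eq:Psi}
 \exp\Big\{-\frac1{4\pi}\En(\Psi)+\frac1{4\pi}\sum_x\mu(x)|\Psi(x)|^2\Big\}.
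\end{equation}

The selected direction is $U_n=S(\varphi_n)/|S(\varphi_n)|$. Given
$\varphi_n$, choose $O_n$ uniformly among the orthogonal matrices that send
$e_1$ to $U_n$, and write
\[
 O_n^{-1}\varphi_n=(\eta_n,\tau_n),\qquad
 \eta_n=\varphi_n\cdot U_n,\qquad \tau_n\in H^{m-1}.
\]
By rotation invariance, $O_n$ is Haar distributed under $Q_n$ and is
independent of the longitudinal field $\eta_n$ and the transverse field
$\tau_n$.

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $D,m,R$, such that the following hold
for all large $n$.
\begin{enumerate}
\item[(i)] Under $Q_n$,
\[
 \TV(\tau_n,\Psi_n)\le(\log n)^{-c}.
\]
\item[(ii)] Under $Q_n$, the field $\eta_n$ can be coupled with an
unconditioned scalar free field $\psi$ so that
\[
 \max_{x\in\Lambda_n}\E\big|\eta_n(x)-2h_n(x)\log n-\psi(x)\big|
 \le(\log\log n)^C.
\]
\item[(iii)] $\log\Prob(\Omega_n)=-\frac2\pi\capD(\log n)^2
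 +O\big(\log n\,(\log\log n)^3\big)$.
\end{enumerate}
\end{theorem}

Part (i) is the main assertion. It identifies the transverse field on all
scales at once, from nearest-neighbor increments to macroscopic averages.
The theorem contains that of~\cite{Pei}, which is not used in the proof.

\begin{corollary}\label{cor:limit}
Under $Q_n$,
\[
 \sqrt{\log n}\;\dist_{L^2}(X_n,\M)\longrightarrow\sqrt m
 \quad\text{in probability}.
\]
For $s>1$, the step functions $\tau_n$ converge in law in $H^{-s}(\Lambda)$ to
a field $\Psi$ with $m-1$ independent centered Gaussian coordinates, where
\[
 \Var\Psi^j(f)=2\pi\sup\Big\{2\!\int\! fg-\!\int\!|\nabla g|^2
 +\!\int\! g^2\,d\mu_D:\ g\in H^1_0(\Lambda),\ \int\! g\,d\mu_D=0\Big\}.
\]
\end{corollary}

Let $a$ be the potential kernel of simple random walk, so that $a(e_1)=1$ and
$a(x)\sim\frac2\pi\log|x|$. Write $\sigma_n=\varphi_n/|\varphi_n|$.

\begin{corollary}\label{cor:spins}
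Uniformly over all distinct $x,y\in D_n$,
\[
 1-\E_{Q_n}[\sigma_n(x)\cdot\sigma_n(y)]
 =\frac{(m-1)\pi\,a(x-y)}{8(\log n)^2}\big(1+O((\log n)^{-c})\big).
\]
In particular,
$\min_{x,y\in D_n}\E_{Q_n}[\sigma_n(x)\cdot\sigma_n(y)]
=1-(m-1+o(1))/(4\log n)$.
\end{corollary}

The form $\En_\mu$ is the second variation of the energy when the direction
of the limiting profile is perturbed. Thus (i) says that the spin-wave
approximation is asymptotically exact; see~\cite{NW} for a weak-convergence
result of this kind in the XY model. The difficulty is that $Q_n$ is not
log-concave, and the ball exerts a total force of order $\log n$ on the
field. We need the transverse effect of this force up to $o(1)$.

We treat three ranges of scales. Given $\tau$, the longitudinal field is a
scalar field with single-site constraints. Correlation inequalities then
bound the force at each site, and this shows that the finest transverse modes
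are free. For intermediate modes, we use that the total torque on a small
square vanishes, while Griffiths' inequality confines the force to a cone.
For the slowest modes, a Ward identity produces the form $\En_\mu$. Stein's
method combines the last two estimates.

Several ingredients come from earlier work. Counting squares with a low
harmonic average and comparing with a hard wall follow
Bolthausen, Deuschel and Giacomin~\cite{BDG} and~\cite{KS}. Splitting off the
component along $h$ is the starting point of Fels, Louidor and Wu~\cite{FLW}
and of Fels, Louidor and Ma~\cite{FLM}. For a scalar field above a hard wall,
where there is no transverse field, those papers give finer information on
the height and the cost than (ii) and (iii) give here. Lemma~\ref{lem:gap} is
a quantitative form of the equality case used in~\cite{Pei}. Ward identities
for local rotations are classical~\cite{AS}, and the semigroup form of
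Stein's method is due to Barbour~\cite{Bar} and G\"otze~\cite{Got}.

\section{The equilibrium measure}

Throughout, $L=\log n$, $\lambda=\log L$, and $n$ is large. Constants
$c,C$ depend only on $D,m,R$. A quantity is \emph{negligible} if it is
$O(L^{-k})$ for every $k$. An event holds \emph{with overwhelming probability}
(w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. All bounds
are uniform in the sites involved. We write $\B(z,s)$ for a disc,
$\|u\|^2=n^{-2}\ip uu$, and $\psi$ for a scalar free field. Its covariance is
$2\pi G$, where $G=(-\Delta)^{-1}$ on $\Lambda_n$.

We use the standard estimates (see~\cite{LL})
\begin{equation}\label{eq:green}
 2\pi G(x,y)\le\log\frac n{1+|x-y|}+C,\qquad
 \|u\|^2\le C\En(u),\qquad \max|u|^2\le CL\En(u).
\end{equation}
We also use the gradient estimate: a function that is harmonic and bounded by
$K$ on $\B(x,r)$ is $CK/r$-Lipschitz on $\B(x,r/2)$. If $\omega$ is the exit
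distribution, from $x$, of a subset of $\Lambda_n$ containing
$\B(x,r)\cap\Lambda_n$, then
\begin{equation}\label{eq:harmvar}
 \Var\ip\omega\psi=2\pi\sum_y\omega(y)G(x,y)\le\log(n/r)+C.
\end{equation}
The restriction of $h_D$ to $\Lambda\setminus\overline D$ is smooth up to the
boundary (use odd reflection at $\partial\Lambda$). The maximum principle
therefore gives $h=h_D(\cdot/n)+O(1/n)$. Testing against smooth functions,
we see that $\mu$, rescaled to $\Lambda$, tends weakly to $\mu_D$, and that
$\kappa=2\capD+O(1/n)$.

\begin{lemma}\label{lem:gap}
For every $u$, we have $\En_\mu(u)\ge c\,\En(u-S(u)h)$. In particular, the
covariance of each coordinate of $\Psi_n$ is at most $CG$ as a quadratic form.
\end{lemma}
\begin{proof}
Put $v=u/h$. Since $h=1$ on the support of $\mu$, summation by parts gives
\[
 \En_\mu(u)=\sum_{\{x,y\}\subset\Lambda_n,\ x\sim y}h(x)h(y)|v(x)-v(y)|^2\ge0.
\]
Take a square $\Lambda'$ with $\overline D\subset\Lambda'\Subset\Lambda$, and a
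$C/n$-Lipschitz cutoff $\chi$ that equals one on $D_n^+$ and vanishes near and
outside the boundary of $n\Lambda'$. Let $\bar v$ be the mean of $v$ on
$n\Lambda'$, where $h\ge c$. The last display and the Poincar\'e inequality on
that square yield
\[
 \ip\mu{|u-S(u)|^2}\le\ip\mu{\chi^2|v-\bar v|^2}
 \le\En(\chi(v-\bar v))\le C\En_\mu(u).
\]
Finally, $\En(u-S(u)h)=\En_\mu(u)+\ip\mu{|u-S(u)|^2}$.
\end{proof}

Let $r_k$ be the largest power of two not exceeding $ne^{-\lambda^k}$. A
\emph{$k$-square} is a closed lattice square of the grid $r_k\Z^2$; we use
$k=2,3,9$. For $x\in D_n$, let $V_x$ be the union of the $2$-squares contained
in $D_n$ and at distance at least $r_2$ from $x$. As $D$ is smooth, every site
of $D_n^+$ is within distance $Cr_2$ of $V_x$. Let $\nu_x$ be the hitting
distribution of $V_x$ for a walk started at $x$ and killed on leaving
$\Lambda_n$.

\begin{lemma}\label{lem:measures}
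There is $\alpha\in(0,1)$ such that, for all $z$ and $s\ge1$,
\[
 \mu(\B(z,s))\le C(s/n)^\alpha,\qquad
 \nu_x(\B(z,s))\le C(s/r_2)^\alpha,\qquad
 \nu_x(V_x)\ge1-C(r_2/n)^\alpha.
\]
Suppose $\nu'$ is obtained from $\nu=\mu$ by moving mass a distance at most
$Cr_2$, or from $\nu=\nu_x$ by moving mass a distance at most $Cr_3$. Then
$\ip{\nu-\nu'}{G(\nu-\nu')}$ is negligible.
\end{lemma}
\begin{proof}
If an annulus of radii $t$ and $2t$ contains a disc of radius $ct$, a walk
about to cross the annulus hits that disc first with probability bounded
below. Apply this to dyadic annuli. Around a point of $D_n^+$, it shows that
$1-h\le C(s/n)^\alpha$ within distance $Cs$. If $\B(z,s)$ meets $D_n^+$,
$s\le cn$, and $\chi$ is a smooth cutoff for this disc, then
$\mu(\B(z,s))\le\ip{1-h}{\Delta\chi}\le C(s/n)^\alpha$. Annuli around a point
of $V_x$, with radii between $s$ and $r_2/2$, give the second bound. Annuli
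around $x$, with radii between $Cr_2$ and $cn$, give the third.

For the last claim let $(r,d)$ be $(n,Cr_2)$ or $(r_2,Cr_3)$, and put
$s=\sqrt{rd}$. Mass that starts in $\B(z,s)$ contributes at most
$CL(s/r)^\alpha$ to $|G(\nu-\nu')(z)|$. By the gradient estimate, the remaining
mass contributes at most $CLd/s$. Both terms are negligible.
\end{proof}

For $L^{-1}\le\delta\le1$, let $\U_\delta$ be the set of
$u:\Lambda_n\to\R^{m-1}$ with $\En(u)+\delta^{-2}\|u\|^2\le1$. Put
$\beta=\alpha/4$.

\begin{lemma}\label{lem:trace}
We have $\sup_{u\in\U_\delta}\ip\mu{|u|^2}\le C\delta^{2\beta}$ and
$\E\sup_{u\in\U_\delta}\ip\mu{u\cdot\Psi_n}\le C\delta^\beta$.
\end{lemma}
\begin{proof}
Let $G_\delta=(-\Delta+(\delta n)^{-2})^{-1}$. Stopping the killed walk when it
leaves $\B(x,|x-y|/2)$ gives
$G_\delta(x,y)\le Ce^{-c|x-y|/(\delta n)}\log\frac{4n}{1+|x-y|}$. By
Lemma~\ref{lem:measures} and summation over dyadic annuli,
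\[
 \max_x\sum_y\mu(y)G_\delta(x,y)(1+G(x,y))\le C\delta^{2\beta}.
\]
Schur's test gives the first claim. The square of the second supremum equals
$\ip{\mu\Psi_n}{G_\delta(\mu\Psi_n)}$. By Lemma~\ref{lem:gap}, its mean is at
most $C\sum_{x,y}\mu(x)\mu(y)G_\delta(x,y)G(x,y)$.
\end{proof}

\section{Concentration of the amplitude}

Under a law $P^\circ$, let $\eta$ be a scalar free field, and let $\tau$ consist
of $m-1$ further independent free fields projected $\En$-orthogonally onto
$H$. Write
\[
 \varphi=(\eta,\tau),\qquad A=S(\eta),\qquad \eta^\circ=\eta-Ah,\qquad
 M=\max|\varphi|.
\]
The amplitude $A$ is centered Gaussian with variance $2\pi/\kappa$ and is
independent of $(\eta^\circ,\tau)$. The usual Markov property holds in any set
disjoint from the support of $\mu$, and so in any subset of $D_n$. Put
\[
 Q=P^\circ(\,\cdot\mid\Omega_n),\qquad Q_+=Q(\,\cdot\mid A>0).
\]
The pair $(|\eta|,\tau)$ has the same law under $Q$ and $Q_+$. Using polar
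coordinates for $S(\varphi_n)$, we see that the law $\widehat Q$ of
$(\eta_n,\tau_n)$ has density proportional to $A^{m-1}$ with respect to $Q_+$.

Let $b=2L+\lambda^2$. A union bound gives
\begin{equation}\label{eq:lift}
 \Prob(\psi+bh\ge R\text{ on }D_n)\ge1-Ce^{-2\lambda^2}.
\end{equation}
Apply the Cameron--Martin formula and restrict to $S(\psi)\le0$. For every
$\tau$, this gives
\begin{equation}\label{eq:lower}
 Z(\tau):=P^\circ(\Omega_n\mid\tau)\ge\tfrac13e^{-\kappa b^2/4\pi}
 \ge\exp(-\kappa L^2/\pi-L\lambda^3).
\end{equation}
Hence $Q(M>s)\le e^{-cs^2/L}$ for $s\ge L^2$. In the expectation of a quantity
bounded by a polynomial in $n$ and $M$, we may therefore restrict to any event
that holds w.o.p. We do so without further comment.

For a $3$-square $B\subset D_n$, let $\omega_B$ be the harmonic measure on its
boundary seen from its center, and put $u_B=\sum_y\omega_B(y)u(y)$. Call $B$
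\emph{low} if $|\varphi_B|\le2L-3\lambda^3$. Let $\Omega^x$ be the event that
$|\varphi|\ge R$ on $V_x$, and let $\mathcal B_x$ be the event that $V_x$
contains more than $L^{m+5}$ low squares.

\begin{lemma}\label{lem:low}
$P^\circ(\Omega^x\cap\mathcal B_x)\le e^{-L^4}$.
\end{lemma}
\begin{proof}
Condition on the field outside the interiors of the $3$-squares of $V_x$. In
each square $\varphi=\xi+\chi$, where $\xi$ is harmonic and the fields $\chi$
are independent zero-boundary free fields. We may assume $|\xi|\le L^3$,
because $P^\circ(M>L^3)\le e^{-cL^5}$. Take a low square $B$, and choose
coordinates in which $\varphi_B=-|\varphi_B|e_1$.

Bramson and Zeitouni~\cite{BZ} proved that the maximum of a scalar free field
on a square of side $\ell$ is tight around $2\log\ell-\frac34\log\log\ell$. So
there is a concentric square $B'$, of side at most $r_3L^{-5}$, whose
zero-boundary free field has maximum within $C$ of $|\varphi_B|$ with
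probability at least $1/2$. Write $\chi^1$ as the sum of that field and an
independent remainder, and let $y$ be the location of the maximum. Given the
field on $B'$, the remainder at $y$ and the other coordinates of $\chi(y)$ are
independent centered Gaussians with variances in $[1,CL]$. Thus
$|\varphi_B+\chi(y)|\le R/2$ with probability at least $cL^{-m/2}$. The gradient
estimate gives $|\xi(y)-\varphi_B|\le CL^{-2}$, so in that case
$|\varphi(y)|<R$. On $\mathcal B_x$, the conditional probability of $\Omega^x$
is therefore at most $(1-cL^{-m/2})^{L^{m+5}}$.
\end{proof}

The next lemma will be applied both to $\varphi$ and, with $\tau$ fixed, to
$\eta$.

\begin{lemma}\label{lem:rigid}
Let $\zeta$ be $\varphi$ or $\eta$, let $x\in D_n$, and let
$\lambda^3\le t\le\lambda^8$. Let $\mathcal A$ be an event determined by $\zeta$
with $P^\circ(\mathcal A)\ge\exp(-\kappa L^2/\pi-Lt)$. Suppose that on
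$\mathcal A$ we have $|\zeta_B|\ge2L-t$ for all but $L^{m+5}$ of the
$3$-squares of $V_x$. Then
\[
 P^\circ\big(\big||A|-2L\big|>Ct\bigm|\mathcal A\big)\le e^{-Lt},\qquad
 P^\circ(\mathcal F\mid\mathcal A)\le e^{CLt}P^\circ(\mathcal F)+e^{-Lt}
\]
for every event $\mathcal F$ determined by $\zeta-S(\zeta)h$.
\end{lemma}
\begin{proof}
By \eqref{eq:harmvar}, the set
$\mathcal K=\{|S(\zeta)|+\max_B|\zeta_B|\le C\lambda^3\}$ has probability at
least $1/2$. Borell's isoperimetric inequality~\cite{Bor} gives
$P^\circ(\zeta\notin\mathcal K+\{g:\En(g)\le s\})\le e^{-s/4\pi}$. So, with
conditional probability at least $1-e^{-Lt}$ given $\mathcal A$, there is $g$
with
\[
 \zeta-g\in\mathcal K,\qquad \En(g)\le4\kappa L^2+8\pi Lt.
\]
Then $\ip{\omega_B}{|g|}\ge2L-Ct$ outside the exceptional squares.

Move each atom of $\mu$ to a nearest $2$-square of $V_x$, divide it equally
among the $3$-squares $B$ there, and spread each share according to
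$\omega_B$. Call the result $\mu'$. The exceptional squares receive mass at
most $\kappa L^{m+5}(r_3/r_2)^2$, which is negligible. So is
$\ip{\mu-\mu'}{|g|}$, by Lemma~\ref{lem:measures} and $\En(|g|)\le\En(g)$.
Hence $\ip\mu{|g|}\ge\kappa(2L-Ct)$, and
\[
 \En(g)\ge\ip\mu{|g|^2}\ge4\kappa L^2-CLt.
\]
It follows that $\En_\mu(g)\le CLt$. Lemma~\ref{lem:gap} now gives
\[
 \kappa|S(g)|^2=\En(g)-\En(g-S(g)h)=4\kappa L^2+O(Lt),
\]
which proves the first claim. The second follows because $A$ is independent
of $\mathcal F$ and $P^\circ(|A|\ge2L-Ct)\le e^{C'Lt}P^\circ(\mathcal A)$.
\end{proof}

Take $\zeta=\varphi$, $t=3\lambda^3$ and
$\mathcal A=\Omega_n\setminus\mathcal B_x$. By \eqref{eq:lower} and
Lemma~\ref{lem:low},
\begin{equation}\label{eq:amp}
 |A|=2L+O(\lambda^3)\quad\text{w.o.p.\ under }Q.
\end{equation}
Next, let $Y$ be a function of $(\eta^\circ,\tau)$. Suppose that under
$P^\circ$ it is centered Gaussian with variance at most $v$, or is so
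conditionally on $\tau$ with $v=v(\tau)$. The second claim of the lemma gives
\begin{equation}\label{eq:transfer}
 |Y|\le\lambda^2\sqrt{Lv}\quad\text{w.o.p.\ under }Q.
\end{equation}
In particular $M\le C\lambda^2L$ w.o.p. From \eqref{eq:amp} we also get
\begin{equation}\label{eq:hat}
 \TV(\widehat Q,Q_+)\le C\lambda^3/L,\qquad
 \widehat Q(\cdot)\le CQ(\cdot)+O(n^{-k})\quad\text{for every }k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By polar coordinates and \eqref{eq:amp}, $\Prob(\Omega_n)$ is comparable to
$L^{m-1}P^\circ(\Omega_n)$. The lower bound is \eqref{eq:lower}. For the upper
bound, \eqref{eq:amp} gives
$P^\circ(\Omega_n)\le2P^\circ(|A|\ge2L-C\lambda^3)$.
\end{proof}

\section{Conditioning on the transverse field}

Given $\tau$, the field $\eta$ is under $Q$ a scalar free field conditioned on
\[
 |\eta(x)|\ge\rho(x):=(R^2-|\tau(x)|^2)_+^{1/2},\qquad x\in D_n.
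\]
The densities of $\psi$ and of $|\psi|$ both satisfy the lattice condition
$f(u\vee v)f(u\wedge v)\ge f(u)f(v)$. For $|\psi|$ this is a theorem of Karlin
and Rinott~\cite{KR2}, valid for any centered Gaussian vector whose inverse
covariance has nonpositive off-diagonal entries. The condition is preserved
under multiplication by single-site factors, and it implies the FKG
inequality~\cite{KR1}.

Let $P^*$ be the law of $\psi+bh$ conditioned to be at least $R$ on $D_n$. It
is obtained from $Q(\eta\in\cdot\mid\tau)$ by the increasing weight
$e^{b\kappa A/2\pi}\mathbf 1_{\{\eta\ge R\text{ on }D_n\}}$. Hence, in the
stochastic order,
\begin{equation}\label{eq:upper}
 Q(\eta\in\cdot\mid\tau)\preceq P^*.
\end{equation}
This remains true if $Q$ is first tilted by $e^{\varepsilon A}$ with
$0\le\varepsilon\le1$. The inequality for absolute values gives a bound in the
other direction.

\begin{proposition}\label{prop:pointwise}
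There is a set $\T$, containing $\tau$ w.o.p.\ under $Q$, with the following
property. Let $\tau\in\T$ and $x\in D_n$. Let $\omega$ be the point mass at $x$,
or the exit distribution from $x$ of a subset of $\B(x,r_2/2)$, and put
$v=\Var\ip\omega\psi$. Then, for $s\ge0$,
\[
 Q\big(\ip\omega{|\eta|}\le2L-\lambda^8-s\bigm|\tau\big)\le e^{-s^2/2v}+n^{-10},
 \qquad \E_Q\big[|\eta(x)|\bigm|\tau\big]\ge2L-2\lambda^8.
\]
\end{proposition}
\begin{proof}
Let $\T$ be the set of $\tau$ for which $\max_B|\tau_B|^2\le CL\lambda^7$ and
$P^\circ(\Omega^x\cap\mathcal B_x\mid\tau)\le e^{-L^3}$ for every $x$. The first
condition holds w.o.p.\ by \eqref{eq:harmvar} and \eqref{eq:transfer}. The
second does so by Lemma~\ref{lem:low}, Markov's inequality and
\eqref{eq:lower}.

Fix $\tau\in\T$. By the FKG inequality for $|\eta|$, it suffices to prove both
bounds under $Q^x=P^\circ(\,\cdot\mid\tau,\Omega^x)$. Off $\mathcal B_x$, all but
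$L^{m+5}$ of the $3$-squares of $V_x$ satisfy
\[
 |\eta_B|\ge\big((2L-3\lambda^3)^2-|\tau_B|^2\big)^{1/2}\ge2L-C\lambda^7.
\]
Apply Lemma~\ref{lem:rigid} to $\eta$, with $t=C\lambda^7$ and with
$\mathcal A$ the section of $\Omega^x\setminus\mathcal B_x$ at $\tau$. It shows
that w.o.p.\ under $Q^x$ we have $|A|\ge L$ and $\max_B|\eta^\circ_B|\le L/2$.
Then all the numbers $\eta_B=A+\eta_B^\circ$ have the same sign.

Form $\nu'$ by spreading each atom of $\nu_x$ according to $\omega_B$, where $B$
is a $3$-square of $V_x$ containing that atom. By Lemma~\ref{lem:measures},
the mass given to nonexceptional squares is one up to a negligible error. The
same lemma and \eqref{eq:lower} give $|\ip{\nu_x-\nu'}\eta|\le1$ w.o.p. Thus
$|\ip{\nu_x}\eta|\ge2L-\lambda^8$ w.o.p.\ under $Q^x$.

All constraints of $Q^x$ lie in $V_x$. The Markov property therefore gives
$\ip\omega\eta=\ip{\nu_x}\eta+Y$, where $Y$ is an independent centered Gaussian
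with variance at most $v$. Both bounds follow.
\end{proof}

Taking for $\omega$ the point mass at $x$, we obtain for $\tau\in\T$
\begin{equation}\label{eq:contact}
 Q(|\eta(x)|\le R+1\mid\tau)\le n^{-2}e^{3\lambda^8},\qquad
 Q(|\eta(x)|<L/2\mid\tau)\le n^{-1.1}.
\end{equation}
Let $I\subset D_n$ be a horizontal or vertical segment of length $r_9$. By
\eqref{eq:transfer}, w.o.p.\ the increments of $\eta$ along $I$ are $o(L)$ and
its average over $I$ is $A+o(L)$. If also $|\eta|\ge L/2$ on $I$, then $\eta$
has the sign of $A$ on all of $I$. Therefore
\begin{equation}\label{eq:sign}
 Q_+\big(\min\nolimits_I\eta<L/2\big)\le Cr_9n^{-1.1}.
\end{equation}

We now fix the grid used in the proof of Theorem~\ref{thm:main}(i). A
\emph{cell} is a $9$-square contained in $\Lambda_n$ and disjoint from
$D_n^+\setminus D_n$. It is either disjoint from $D_n^+$ or contained in $D_n$;
in the second case we call it \emph{inner}. Let $\Gamma$ be $\Lambda_n$ with the
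interiors of all cells removed. Let $\Pi u$ be the harmonic extension of the
restriction $u_\Gamma$. Then $\Pi$ is an $\En$-orthogonal projection, $\Pi h=h$,
and $\mu$ is carried by $\Gamma$. The \emph{core} is the set of sites of
$\Lambda_n$ at distance at least $r_9e^{-\lambda^9}$ from $\Gamma$. Its
complement has at most $Cn^2e^{-\lambda^9}$ sites.

\begin{lemma}\label{lem:good}
Let $\mathcal G$ be the event, determined by $\varphi_\Gamma$, that
$|\varphi|\le C\lambda^2L$ on $\Gamma$, that $\eta\ge L/2$ on the boundary of
every inner cell, and that $|\Pi\eta-2L|\le\lambda^{10}$ at every core site of
$D_n$. Then $Q_+(\mathcal G^c)$ is negligible.
\end{lemma}
\begin{proof}
The first condition holds w.o.p. By \eqref{eq:sign}, the second fails with
probability at most $Cn^{-0.1}e^{\lambda^9}$. Given these two, the gradient
estimate allows us to check the third, with $\lambda^{10}/2$ in place of
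$\lambda^{10}$, on a net of $e^{C\lambda^9}$ core sites. At such a site,
$\Pi\eta=\ip\omega\eta=\ip\omega{|\eta|}$ for an exit distribution $\omega$ with
$\Var\ip\omega\psi\le C\lambda^9$. By Proposition~\ref{prop:pointwise},
\eqref{eq:upper} and \eqref{eq:lift}, each site of the net fails with
probability at most $e^{-c\lambda^{11}}$.
\end{proof}

\section{The force exerted by the ball}

Let $x\in D_n$. Under any of $Q_n$, $Q$, $Q_+$, the law of $\varphi(x)$ given all
other sites is a Gaussian conditioned to lie outside the ball. This Gaussian
has covariance $\frac\pi2\mathrm{Id}$, and its mean is the average
$\bar\varphi(x)$ of the four neighbors. Let $w(x)$ be the largest value of the
conditional density on the sphere of radius $R$. It is bounded by a constant.
For smooth $\Phi$ of polynomial growth, integration by parts gives
\begin{equation}\label{eq:ibp}
 \Big|\E\Big[-\tfrac1{2\pi}\Phi\,\Delta\varphi(x)-\nabla_{\varphi(x)}\Phi
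 \Bigm|\varphi(y),\,y\ne x\Big]\Big|\le Cw(x)\sup_{|\varphi(x)|=R}|\Phi|.
\end{equation}

\begin{lemma}\label{lem:w}
$\E_Qw(x)\le Cn^{-2}e^{3\lambda^8}$ and
$\E_Q\big(\sum_{x\in D_n}w(x)\big)^2\le L^C$.
\end{lemma}
\begin{proof}
We have $w(x)\le CQ(|\varphi(x)|\le R+1\mid\varphi(y),\,y\ne x)$. This is clear
if $|\bar\varphi(x)|\le R+1$. Otherwise the density is at least $w(x)$ on the
ball of diameter one that touches the obstacle from outside at the point
nearest to $\bar\varphi(x)$. Now use \eqref{eq:contact}.

Let $p(x)$ be the probability that the unconditioned Gaussian falls in the
obstacle. Considering a ball of radius $1/L$ just inside the obstacle when
$|\bar\varphi(x)|\le L$, we get $w(x)\le CL^mp(x)+n^{-2}$. Let $\Sigma$ be the
sum of $p(x)$ over the even sites of $D_n$. Given the field at all other
sites, $\Omega_n$ has $P^\circ$-probability at most $e^{-\Sigma}$. Hence
$Q(\Sigma>s)\le e^{CL^2-s}$. Odd sites are treated in the same way.
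\end{proof}

The function $Z$ of \eqref{eq:lower} is smooth in $(\rho(x))_x$, and hence
locally $W^{1,1}$ in $\tau$. The transverse force is
\[
 \frc(x)=\nabla_{\tau(x)}\log Z
 =q(x)\frac{\tau(x)}{\rho(x)}\mathbf 1_{\{\rho(x)>0\}},\qquad x\in D_n,
\]
where $q(x)$ is the density of $|\eta(x)|$ at $\rho(x)$ under
$Q(\,\cdot\mid\tau)$. Set $\frc=0$ off $D_n$. The one-dimensional version of the
first comparison in the last proof gives
\begin{equation}\label{eq:q}
 q(x)\le C\ \text{ for all }\tau,\qquad
 q(x)\le Cn^{-2}e^{3\lambda^8}\ \text{ for }\tau\in\T.
\end{equation}
Call a function $u$ \emph{thin} if $|u|\le L$ and
$n^{-2}\sum_{x\in D_n}|u(x)|\le Le^{-\lambda^9}$.

\begin{lemma}\label{lem:thin}
The expectation $\E_Q\sup\{|\ip\frc u|:u\text{ thin}\}$ is negligible.
\end{lemma}
\begin{proof}
For $x\in D_n$ the vector $\tau(x)$ has a bounded density under $Q$. So
$Q(0<\rho(x)<s)\le Cs^2$, and $\E_Q[\rho(x)^{-1};0<\rho(x)<s]\le Cs$. Separate the
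sites according to whether $\rho(x)<s$. The contribution of $\T$ is then at
most $CLe^{3\lambda^8}(e^{-\lambda^9}/s+s)$; take $s=e^{-\lambda^9/2}$. Since
$\E_Q|\frc(x)|^{3/2}\le C$, the complement contributes at most
$CLn^2Q(\tau\notin\T)^{1/3}$.
\end{proof}

\begin{proposition}\label{prop:fine}
Under $Q$, the difference $\TV(\tau,\Psi_n)-\TV(\tau_\Gamma,(\Psi_n)_\Gamma)$ is
negligible.
\end{proposition}
\begin{proof}
The conditional law of $\Psi_n$ given its values on $\Gamma$ agrees with that of
$\tau$ under $P^\circ$. Under $Q$, the field $\tau$ has density
$Z/P^\circ(\Omega_n)$ with respect to its $P^\circ$-law. The difference in
question is therefore at most
$\E^\circ|Z-\E^\circ[Z\mid\tau_\Gamma]|/P^\circ(\Omega_n)$. A standard Gaussian
vector satisfies $\E|f-\E f|\le C\,\E|\nabla f|$ with an absolute
constant~\cite{Pis}. Applied to $\tau-\Pi\tau$, this bounds the last ratio by
\[
 C\,\E_Q\sup\{\ip\frc u:u_\Gamma=0,\ \En(u)\le1\}.
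\]
Each such $u$ is thin, since $\|u\|\le Cr_9/n$ by the Poincar\'e inequality in
the cells.
\end{proof}

It remains to compare the two laws on $\Gamma$. A \emph{test function} is a
function of $\tau\in H^{m-1}$ that depends only on $\tau_\Gamma$. Lipschitz
constants refer to the norm $\En^{1/2}$. For any $u:\Lambda_n\to\R^{m-1}$,
define the \emph{score}
\[
 \sco(u)=\E_Q\big[\ip\frc{\Pi u}\bigm|\tau_\Gamma\big]
 -\frac1{2\pi}\ip\mu{u\cdot\tau}.
\]
This random linear functional depends only on the restriction of $u$ to
$D_n^+$. Let $u\in H^{m-1}$, and let $\Phi$ be a smooth Lipschitz test function.
Integrating $\Phi Z$ by parts under $P^\circ$ in the direction $\Pi u$ gives
\begin{equation}\label{eq:score}
 \E_Q[\Phi\,\sco(u)]
 =\E_Q\Big[\frac1{2\pi}\Phi\,\En_\mu(u,\Pi\tau)-\partial_u\Phi\Big].
\end{equation}
The right side would vanish if $\tau$ had the law of $\Psi_n$.

\section{Two consequences of rotation invariance}

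Fix $\delta_0=L^{-1/10}$. We measure the size of $\tau_\Gamma$ by
\[
 N(\tau)=1+\max_{\rm core}|\Pi\tau|
 +\sum_{\delta\in\{1,\delta_0\}}\delta^{-\beta}\sup_{u\in\U_\delta}\ip\mu{u\cdot\tau},
 \qquad \N=\E_QN(\tau).
\]
By \eqref{eq:harmvar} and Lemma~\ref{lem:trace}, $N$ is a $\lambda^5$-Lipschitz
test function, and $N\le L(1+M)$. Lemmas~\ref{lem:gap} and~\ref{lem:trace}, with
a net as in Lemma~\ref{lem:good}, give
\begin{equation}\label{eq:NPsi}
 \E N(\Psi_n)\le\lambda^C.
\end{equation}
We bound the score in terms of $\N$. These bounds will then control $\N$
itself.

\begin{proposition}\label{prop:torque}
For $\delta\in\{1,\delta_0\}$, we have
$\E_Q\sup_{u\in\U_\delta}|\sco(u)|\le\lambda^C\delta^\beta\N$.
\end{proposition}
\begin{proof}
We work under $Q_+$, with expectation $\E_+$. Write
$\xi=(\xi^1,\xi^\perp)=\Pi\varphi$. For an inner cell $B$, let $z_B(\xi)$ be the
probability that the sum of $\xi$ and a zero-boundary free field avoids the
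ball in the interior of $B$. Regard $z_B$ as a function of the values of $\xi$
at the interior sites. At such a site put
\[
 F(x)=(F^1(x),F^\perp(x))=\nabla_{\xi(x)}\log z_B
 =\tfrac1{2\pi}\E_+[-\Delta\varphi(x)\mid\varphi_\Gamma].
\]
Let $F(B)$ be the sum of $F$ over the interior of $B$. By \eqref{eq:ibp},
$|F(x)|\le C\,\E_+[w(x)\mid\varphi_\Gamma]$. Integration by parts in $\tau(x)$
shows that $\E_Q[\frc(x)\mid\tau_\Gamma]=\E_+[F^\perp(x)\mid\tau_\Gamma]$.

\emph{The torque vanishes.} The function $z_B$ is unchanged when the same
rotation is applied to every $\xi(x)$. Summing over the interior of $B$, we get
\begin{equation}\label{eq:torque}
 \sum_x\xi^1(x)F^\perp(x)=\sum_x\xi^\perp(x)F^1(x).
\end{equation}

\emph{The force lies in a cone.} Let $e$ be a unit vector with
$\varphi\cdot e\ge0$ on the boundary of $B$. Condition on $\varphi_\Gamma$ and on
the components of $\varphi$ orthogonal to $e$. Then $\varphi\cdot e$ is a scalar
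free field in $B$ with nonnegative boundary values, subject to constraints of
the form $|\varphi(y)\cdot e|\ge\rho_e(y)$. Given its absolute values, its signs
form a ferromagnetic Ising model in a nonnegative external field. Each sign
has nonnegative mean, by Griffiths' first inequality. So for $t>0$ the density
of $\varphi(x)\cdot e$ at $t$ is at least its density at $-t$. By integration by
parts, $F(x)\cdot e$ is an average of the difference between the densities at
$\rho_e(x)$ and at $-\rho_e(x)$. Hence $F(x)\cdot e\ge0$. On $\mathcal G$ this
applies to every $e$ within angle $c\lambda^{-2}$ of $e_1$, and so
\begin{equation}\label{eq:cone}
 |F^\perp(x)|\le C\lambda^2F^1(x).
\end{equation}

Write $\xi^1=2L+(\xi^1-2L)$ in \eqref{eq:torque} and use \eqref{eq:cone}. On
$\mathcal G$ we obtain
\begin{equation}\label{eq:gain}
 |F^\perp(B)|\le\frac{\lambda^{13}N}{L}F^1(B)
 +C\lambda^2\sum_{x\notin\rm core}|F(x)|,
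\end{equation}
where the sum is over interior sites of $B$.

Let $u\in\U_\delta$ be a maximizer of $\sco$, chosen as a function of
$\tau_\Gamma$. In the interior of each inner cell $B$, let $\bar u$ be the mean
$\bar u_B$ of $u$ over that interior; elsewhere put $\bar u=0$. By the
Poincar\'e inequality in the cells, $u-\bar u$ and $\Pi u-\bar u$ are thin. By
Lemma~\ref{lem:thin}, up to a negligible error,
\[
 \E_Q\sco(u)\le\E_+\sum_B|\bar u_B||F^\perp(B)|+\delta^\beta\N.
\]
Insert \eqref{eq:gain}. The sites outside the core make a negligible
contribution, by the first bound of Lemma~\ref{lem:w}. So does the event
$\mathcal G^c$, on either side of \eqref{eq:gain}, by the second bound and
Lemma~\ref{lem:good}. What remains is
\begin{equation}\label{eq:remains}
 \frac{\lambda^{13}}L\,\E_+\Big[N\sum_B|\bar u_B|F^1(B)\Big]
 =\frac{\lambda^{13}}{2\pi L}\,\E_+\big[N\ip{|\bar u|}{-\Delta\eta}\big].
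\end{equation}
Single-site integration by parts gives
\begin{equation}\label{eq:super}
 \big|\E_+[\Delta\eta(x)\mid\tau]\big|\le2\pi q(x)\ \text{ on }D_n,\qquad
 \E_+[-\Delta\eta(x)\mid\tau]\ge0\ \text{ on }\Lambda_n\setminus D_n.
\end{equation}
For the second inequality, note that the only possible constraint on
$\eta(x)$ is the lower bound coming from $A>0$. By \eqref{eq:q} and
\eqref{eq:super}, we may replace $|\bar u|$ by $|u|$ in \eqref{eq:remains} and
keep an upper bound, up to a negligible error. Finally, \eqref{eq:amp},
\eqref{eq:transfer} and Lemma~\ref{lem:trace} show that w.o.p.
\[
 \ip{|u|}{-\Delta\eta}=A\ip\mu{|u|}+\En(|u|,\eta^\circ)
 \le CL\delta^\beta+C\lambda^2\sqrt L\le CL\delta^\beta.\qedhere
\]
\end{proof}

In the next statement $e_j$ is a coordinate vector of $\R^{m-1}$.

\begin{proposition}\label{prop:ward}
Let $\theta:\Z^2\to\R$ have differences of order $k$ bounded by $n^{-k}$ for
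$k=0,1,2$, and put $\theta^\circ=\theta-S(\theta)$. If $\Phi$ is a smooth
$1$-Lipschitz test function with $|\Phi|\le1$, then
\[
 \big|\E_Q[\Phi\,\sco(\theta^\circ he_j)]\big|\le\lambda^CL^{-1/2}\N.
\]
\end{proposition}
\begin{proof}
Let $J(f,g)=\En(\theta f,g)-\En(\theta g,f)$. This antisymmetric form satisfies
\[
 J(f,g)=-\sum_xg(x)\Big(f(x)\Delta\theta(x)
 +\sum_{y\sim x}(\theta(y)-\theta(x))(f(y)-f(x))\Big),
\]
and therefore
\begin{equation}\label{eq:J}
 |J(f,g)|\le C\En(f)^{1/2}\|g\|.
\end{equation}

Put $\vartheta=A\theta-S(\theta\eta)$, and consider the polynomial vector field
\[
 \dot\eta=-\vartheta\tau^j,\qquad \dot\tau^j=\vartheta\eta.
\]
It preserves every $|\varphi(x)|$. It is tangent to
$\R^{\Lambda_n}\times H^{m-1}$, because $S(\vartheta\eta)=0$. Its divergence on
that space is zero, because $\vartheta$ does not depend on $\tau$ and
$\partial\vartheta(x)/\partial\eta(x)=0$. Integration by parts along this field
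has no boundary term and gives the Ward identity
\begin{equation}\label{eq:ward}
 \E_Q[\partial_{\vartheta\eta e_j}\Phi]=\frac1{2\pi}\E_Q[\Phi\,A\,J(\eta,\tau^j)].
\end{equation}

\emph{The left side.} With $s=S(\theta\eta^\circ)$, we have
\[
 \vartheta\eta=A^2\theta^\circ h+A(\theta^\circ\eta^\circ-sh)-s\eta^\circ,
\]
and all three terms lie in $H$. Given $\tau$, the quantities $s$,
$\partial_{(\theta^\circ\eta^\circ-sh)e_j}\Phi$ and
$\partial_{\eta^\circ e_j}\Phi$ are linear functionals of $\eta^\circ$ of
bounded norm. By \eqref{eq:amp} and \eqref{eq:transfer}, the left side of
\eqref{eq:ward} equals
\begin{equation}\label{eq:left}
 4L^2\,\E_Q[\partial_{\theta^\circ he_j}\Phi]+O(\lambda^CL^{3/2}).
\end{equation}

\emph{The right side.} We first integrate out the cells. Given
$\varphi_\Gamma$, the restrictions $\chi_B$ of $\varphi-\Pi\varphi$ to the cells
are independent. Each is a free field conditioned on an event $\Omega_B$ of
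probability $z_B$, where $z_B=1$ if $B$ is not inner. Interiors of different
cells are not adjacent. Hence
\[
 J(\eta,\tau^j)=J(\Pi\eta,\Pi\tau^j)+\sum_BY_B,
\]
where $Y_B$ is a polynomial of degree two in $\chi_B$. Under the free law of
$\chi_B$, it is centered, and \eqref{eq:J} applied in $B$ bounds its standard
deviation by $\varsigma=C(\max_\Gamma|\varphi|+\sqrt L)r_9/n$. By
hypercontractivity, its $L^p$ norm is at most $p\varsigma$ for $p\ge2$.

Put $I_B=-\log z_B$. If $I_B\le1$, apply H\"older's inequality on $\Omega_B^c$
with $p=L$. If $I_B>1$, apply it on $\Omega_B$ with $p=2I_B$. In both cases
\[
 |\E[Y_B\mid\Omega_B]|\le CL\varsigma\,(I_B+n^{-2}).
\]
By \eqref{eq:lower}, $Q(\sum_BI_B>t)\le e^{CL^2-t}$. Since $\Phi A$ is determined
by $\varphi_\Gamma$, the terms $Y_B$ make a negligible contribution to
\eqref{eq:ward}.

Next,
\[
 J(\Pi\eta,\Pi\tau^j)=A\,J(h,\Pi\tau^j)+J(\Pi\eta^\circ,\Pi\tau^j),\qquad
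 J(h,\Pi\tau^j)=\En_\mu(\theta^\circ h,\Pi\tau^j).
\]
The complement of the core has negligible density, so $\|\Pi\tau\|\le CN$
w.o.p. By \eqref{eq:J} and \eqref{eq:transfer}, we then have
$|J(h,\Pi\tau^j)|\le CN$ and
$|J(\Pi\eta^\circ,\Pi\tau^j)|\le C\lambda^2\sqrt L\,N$ w.o.p. Thus the right side
of \eqref{eq:ward} equals
\[
 \frac{4L^2}{2\pi}\,\E_Q[\Phi\,\En_\mu(\theta^\circ h,\Pi\tau^j)]
 +O(\lambda^CL^{3/2}\N).
\]
Compare this with \eqref{eq:left} and use \eqref{eq:score}.
\end{proof}

\section{Gaussian approximation in total variation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Give $H^{m-1}$ the inner product $\En_\mu/2\pi$, for which $\Psi_n$ is a standard
Gaussian vector. By Lemma~\ref{lem:gap}, its norm is uniformly equivalent to
$\En^{1/2}$. The Ornstein--Uhlenbeck semigroup
\[
 P_t\Phi(\tau)=\E\,\Phi\big(e^{-t}\tau+\sqrt{1-e^{-2t}}\,\Psi_n\big)
\]
preserves test functions. Summing \eqref{eq:score} over an orthonormal basis
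gives
\begin{equation}\label{eq:stein}
 \E_Q[\Phi-P_t\Phi]=\int_0^t\E_Q\big[\sco(\nabla P_s\Phi)\big]\,ds.
\end{equation}

Let $\Phi$ be a $1$-Lipschitz test function, and put $g=\nabla P_s\Phi$.
Differentiating the formula for $P_s$ shows that $\En(g)^{1/2}\le Ce^{-s}$, and
that $g$ is a $Ce^{-s}(1+s^{-1/2})$-Lipschitz function of $\tau$.

Let $\theta_k$ be the sine eigenfunctions of $-\Delta$ on $\Lambda_n$ with
eigenvalue at most $(\delta_0n)^{-2}$, normalized by $\En(\theta_k)=1$. There are
at most $C\delta_0^{-2}$ of them. Extended to $\Z^2$ by the sine formula, each
$c\delta_0\theta_k$ satisfies the hypothesis of Proposition~\ref{prop:ward}.
Write
\[
 g=\sum_{k,j}\Phi_{k,j}\theta_ke_j+g',\qquad \Phi_{k,j}=\En(g^j,\theta_k).
\]
Then $g'\in Ce^{-s}\U_{\delta_0}$, and so $|S(g')|\le Ce^{-s}\delta_0^\beta$ by
Lemma~\ref{lem:trace}. Recall that $S(g)=0$ and that the score sees only
$D_n^+$, where $h=1$. Hence
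\[
 \sco(g)=\sum_{k,j}\Phi_{k,j}\,\sco(\theta_k^\circ he_j)+\sco(g')-\sco\big(S(g')h\big).
\]
Apply Proposition~\ref{prop:ward} to each term of the sum. Apply
Proposition~\ref{prop:torque} to the last two terms, with $\delta=\delta_0$ and
$\delta=1$ respectively. This gives
\[
 |\E_Q\sco(g)|\le\lambda^Ce^{-s}(1+s^{-1/2})
 \big(\delta_0^{-3}L^{-1/2}+\delta_0^\beta\big)\N.
\]
Let $t\to\infty$ in \eqref{eq:stein}. There is $\gamma>0$ such that
\begin{equation}\label{eq:wass}
 |\E_Q\Phi(\tau)-\E\Phi(\Psi_n)|\le L^{-\gamma}\N
\end{equation}
for every $1$-Lipschitz test function.

Take $\Phi=N/\lambda^5$. With \eqref{eq:NPsi}, we get
$\N\le\lambda^C+\lambda^5L^{-\gamma}\N$. Since $\N$ is finite, it follows that
$\N\le2\lambda^C$.

Now let $\Phi$ be a measurable test function with $|\Phi|\le1$. For $s\le1$,
the function $P_s\Phi$ is $Cs^{-1/2}$-Lipschitz. Use \eqref{eq:stein} and
Proposition~\ref{prop:torque} with $\delta=1$, and then apply \eqref{eq:wass} to
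$P_t\Phi$. For $t\le1$ this yields
\[
 |\E_Q\Phi(\tau)-\E\Phi(\Psi_n)|\le\lambda^C\big(t^{1/2}+t^{-1/2}L^{-\gamma}\big).
\]
The choice $t=L^{-\gamma}$ gives
$\TV(\tau_\Gamma,(\Psi_n)_\Gamma)\le\lambda^CL^{-\gamma/2}$ under $Q$.
Proposition~\ref{prop:fine} and \eqref{eq:hat} complete the proof.
\end{proof}

\section{The longitudinal field and the spin correlations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Since $D$ is smooth, each site of $D_n$ lies on a segment as in
\eqref{eq:sign}. Together with Proposition~\ref{prop:pointwise}, this gives
$\E_+\eta\ge2L-3\lambda^8$ on $D_n$. By \eqref{eq:super}, $\E_+\eta$ is
superharmonic on $\Lambda_n\setminus D_n$. A walk started in $D_n^+$ leaves
$\Lambda_n$ before hitting $D_n$ with probability at most $Cn^{-\alpha}$.
Consequently
\begin{equation}\label{eq:mean}
 \E_+\eta\ge2Lh-4\lambda^8\quad\text{on }\Lambda_n.
\end{equation}

Let $Q'$ be $Q$ tilted by $e^{\lambda^2A/L}$. By \eqref{eq:amp} and
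\eqref{eq:hat}, $Q'$ is within $C\lambda^5/L$ of both $Q_+$ and $\widehat Q$ in
total variation. Using \eqref{eq:upper}, couple a copy $\eta'$ of $\eta$ under
$Q'$ with a field $\eta^*$ of law $P^*$ so that $\eta'\le\eta^*$. Couple $\eta'$
maximally with $\eta_n$, and $\eta^*$ maximally with $\psi+bh$. All four fields
are bounded by $C\lambda^2L$ w.o.p. So, by \eqref{eq:lift}, each maximal
coupling has an error of mean at most $\lambda^C$ at every site. Also
$\E\eta'\ge2Lh-\lambda^C$ by \eqref{eq:mean}. Hence
$\E|\eta^*(x)-\eta'(x)|=\E\eta^*(x)-\E\eta'(x)\le\lambda^C$, and the triangle
inequality finishes the proof.
\end{proof}

To pass from total variation to expectations we need two moment bounds.

\begin{lemma}\label{lem:moments}
Under $Q_n$, we have $\E|\varphi_n(x)-2Lh(x)U_n|^4\le\lambda^CL^2$ for
$x\in\Lambda_n$, and $\E|\varphi_n(x)-\varphi_n(y)|^4\le\lambda^Ca(x-y)^2$ for
$x,y\in D_n$.
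\end{lemma}
\begin{proof}
If $|x-y|\ge\sqrt n$, the second bound follows from the first, so assume
$|x-y|<\sqrt n$. Let $W=\Lambda_n\cap\B(x,r_9)$. Write $\varphi_n=\xi+\chi$, where
$\xi$ is harmonic on $W$ and $\chi$ vanishes off $W$. Let $Y$ be $\chi^j(x)$ or
$\chi^j(x)-\chi^j(y)$. Then $Y=\frac1{2\pi}\ip g{-\Delta\varphi_n^j}$ for some $g$
supported in $W$ with $|g|\le CL$. The free variance $v=\En(g)/2\pi$ is at most
$CL$ in the first case and $Ca(x-y)$ in the second. By \eqref{eq:ibp},
\[
 |\E Y^4-3v\,\E Y^2|\le CL\sum_{z\in W\cap D_n}\E\big[w(z)(M+R)^3\big].
\]
The right side is negligible, by Lemma~\ref{lem:w} and \eqref{eq:hat}. Thus
$\E Y^4\le C(v^2+1)$.

The gradient estimate makes $\xi(x)-\xi(y)$ negligible w.o.p. If $\omega$ is the
exit distribution of $W$ from $x$, then
$0\le h(x)-\ip\omega h\le CL\mu(W)$, which is negligible. Hence
\eqref{eq:harmvar}, \eqref{eq:amp} and \eqref{eq:transfer} give
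$|\xi(x)-2Lh(x)U_n|\le\lambda^C\sqrt L$ w.o.p.
\end{proof}

We also compare the variances of $\Psi_n$ with those of the free field. Define
an operator $K_n$ on $H$ by $\En(f,K_ng)=\ip\mu{fg}$. Lemma~\ref{lem:gap} gives
$0\le K_n\le1-c$, and so $0\le(1-K_n)^{-1}-1\le CK_n$. For a signed measure
$\ell$, with $u=G\ell-S(G\ell)h$, it follows that
\begin{equation}\label{eq:varPsi}
 \Var\ip\ell{\Psi_n^j}=2\pi\En\big(u,(1-K_n)^{-1}u\big)
 =2\pi\Big(\ip\ell{G\ell}-\frac{\ip\ell h^2}\kappa\Big)+O(\ip\mu{u^2}).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:spins}]
Let $\ell$ be the difference of the point masses at $x$ and $y$. Then
$\ip\ell h=0$ and $\ip\ell{G\ell}=\frac12a(x-y)+O(|x-y|/n)$. By
Lemma~\ref{lem:measures}, $\ip\mu{u^2}\le C$. If $|x-y|\le\sqrt n$, this term is
$O(n^{-c})$: split the sum at distance $n^{3/4}$ from $x$ and use the gradient
estimate. So \eqref{eq:varPsi} equals $\pi a(x-y)(1+O(1/L))$.
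Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:moments} now give
\begin{equation}\label{eq:incr}
 \E|\tau_n(x)-\tau_n(y)|^2=(m-1)\pi a(x-y)\big(1+O(L^{-c})\big).
\end{equation}

By Lemma~\ref{lem:moments}, both $\varphi_n(x)$ and $\varphi_n(y)$ are within
$L^{3/4}$ of $2LU_n$, except with probability $\lambda^C/L$. When they are,
Taylor's formula gives
\[
 |\sigma_n(x)-\sigma_n(y)|=\frac{|\tau_n(x)-\tau_n(y)|}{2L}
 +O\big(L^{-5/4}|\varphi_n(x)-\varphi_n(y)|\big).
\]
On the exceptional event we use
$|\sigma_n(x)-\sigma_n(y)|\le2|\varphi_n(x)-\varphi_n(y)|/|\varphi_n(x)|$, together
with $Q_n(|\varphi_n(x)|<L/2)\le1/n$ from \eqref{eq:contact}. By
Cauchy--Schwarz, that event contributes at most $\lambda^CL^{-5/2}a(x-y)$ to
$\E|\sigma_n(x)-\sigma_n(y)|^2$, and at most $\lambda^CL^{-1/2}a(x-y)$ to
\eqref{eq:incr}. Finally,
$1-\sigma_n(x)\cdot\sigma_n(y)=\frac12|\sigma_n(x)-\sigma_n(y)|^2$.
\end{proof}

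\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $d=\eta_n-2Lh-\psi$ in the coupling of Theorem~\ref{thm:main}(ii).
Interpolating between the first and fourth moments gives
$\E\|d\|^2\le\lambda^CL^{2/3}$. The variables $\|\psi\|^2$ and $\|\Psi_n^j\|^2$ have
mean $L+O(1)$, by \eqref{eq:varPsi} for the latter. Their variances are at most
$Cn^{-4}\operatorname{Tr}G^2\le C$. With Theorem~\ref{thm:main}(i), this gives
\[
 L^{-1}\|\varphi_n-2LhU_n\|^2\longrightarrow m\quad\text{in probability}.
\]
Put $(T,T')=n^{-2}\sum_xh(x)(\eta_n(x),\tau_n(x))$. Then $T\ge cL$ with
probability tending to one, and $T'$ is tight. Optimizing over the direction
lowers the squared distance by $4L(\sqrt{T^2+|T'|^2}-T)$, which is therefore
tight. Replacing $h$ by $h_D$ and sums by integrals causes a negligible error.
This proves the first claim.

For the second it is enough to treat $\Psi_n$. Lemma~\ref{lem:gap} gives
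$\Var\int f\Psi_n^j\le C\int f^2$, and hence tightness in $H^{-s}$ for $s>1$. To
identify the limit, use the $\En$-orthonormal sine basis. The matrix entries
of the form $\ip\mu{fg}$ converge, because $\mu\to\mu_D$. Its high-frequency
part is uniformly small, by Lemma~\ref{lem:trace}. So these matrices converge
in operator norm. The coefficient vectors of $h$ and of the functional
$g\mapsto\int fg$ converge in $\ell^2$. The uniform gap of Lemma~\ref{lem:gap}
then allows us to pass to the limit in the first formula of
\eqref{eq:varPsi}, and the result is the stated variance.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:main} leaves the longitudinal field undetermined at order
one. Part (ii) locates it only up to a power of $\log\log n$, and we do not
identify a centering under which it converges. By part (i), the remaining
problem concerns one scalar field whose constraints are generated by an
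explicit Gaussian environment.

We have not tried to optimize the exponent in part (i), and we do not know the
true order of the total variation distance.

Finally, \eqref{eq:torque} and \eqref{eq:ward} rely on the rotation invariance
of the obstacle. It would be interesting to know whether \eqref{eq:Psi} still
describes the transverse field for an anisotropic bounded obstacle.

\begin{thebibliography}{99}
\bibitem{AS} M.~Aizenman and B.~Simon, Local Ward identities and the decay of
correlations in ferromagnets, \emph{Comm. Math. Phys.} 77 (1980), 137--143.
\bibitem{Bar} A.~D. Barbour, Stein's method for diffusion approximations,
\emph{Probab. Theory Related Fields} 84 (1990), 297--322.
\bibitem{BDG} E.~Bolthausen, J.-D. Deuschel and G.~Giacomin, Entropic repulsion
and the maximum of the two-dimensional harmonic crystal, \emph{Ann. Probab.} 29
(2001), 1670--1692.
\bibitem{Bor} C.~Borell, The Brunn--Minkowski inequality in Gauss space,
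\emph{Invent. Math.} 30 (1975), 207--216.
\bibitem{BZ} M.~Bramson and O.~Zeitouni, Tightness of the recentered maximum of
the two-dimensional discrete Gaussian free field, \emph{Comm. Pure Appl. Math.}
65 (2012), 1--20.
\bibitem{FLM} M.~Fels, O.~Louidor and H.~Ma, Entropic repulsion for the 2D
harmonic crystal: sharp asymptotics for the repulsion height, arXiv:2612.22217.
\bibitem{FLW} M.~Fels, O.~Louidor and T.~Wu, Second order asymptotics for the
hard wall probability of the 2D harmonic crystal, arXiv:2601.13738.
\bibitem{Got} F.~G\"otze, On the rate of convergence in the multivariate CLT,
\emph{Ann. Probab.} 19 (1991), 724--739.
\bibitem{KR1} S.~Karlin and Y.~Rinott, Classes of orderings of measures and
related correlation inequalities.~I, \emph{J. Multivariate Anal.} 10 (1980),
467--498.
\bibitem{KR2} S.~Karlin and Y.~Rinott, Total positivity properties of absolute
value multinormal variables with applications to confidence interval estimates
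and related probabilistic inequalities, \emph{Ann. Statist.} 9 (1981),
1035--1049.
\bibitem{KS} A.~Korzhenkova and A.~Sep\'ulveda, Vector-valued Gaussian free field
conditioned to avoid a ball: entropic repulsion of the norm and freezing of
spins, arXiv:2509.21538.
\bibitem{LL} G.~F. Lawler and V.~Limic, \emph{Random Walk: A Modern
Introduction}, Cambridge University Press, 2010.
\bibitem{NW} C.~M. Newman and W.~Wu, Gaussian fluctuations for the classical XY
model, arXiv:1605.01297.
\bibitem{Pei} Y.~R. Pei, Macroscopic freezing of a vector Gaussian free field
conditioned to avoid a ball, arXiv:2609.30330.
\bibitem{Pis} G.~Pisier, Probabilistic methods in the geometry of Banach spaces,
in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986,
167--241.
\end{thebibliography}
\end{document}
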